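# Intrinsic Charm in the η′ and the Nucleon Without the Heavy Quark Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider three connected questions: a) the axial current that a self-dual gluon field induces for a quark of arbitrary mass; b) the charm decay constant of the η′; c) the charm contribution to the proton spin. The induced current is the gradient of a non-negative function. We prove a sharp upper bound on this function for every quark mass, field strength and topological charge, and an integrated lower bound for one instanton. In the dilute instanton liquid this gives $-0.0311\le f^{(c)}_{\eta'}/f_{\eta'}\le 0$ and $g_A^{(c)}=0$, with no expansion in $1/m_c$. Higher powers of $1/m_c$ can increase the magnitude of the known leading term by at most 10%.

**1.** The OZI rule is strongly violated in the pseudoscalar channel, so one may ask whether even charm is present in the η′. The relevant quantity is defined by $\langle0|\bar c\gamma_\mu\gamma_5c|\eta'(p)\rangle=if^{(c)}_{\eta'}p_\mu$. Zhitnitsky [1], reporting work with Halperin [2] and Shuryak [3], related it to a three-gluon operator and obtained from the instanton liquid

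$$|f^{(c)}_{\eta'}/f_{\eta'}|\simeq0.85\text{–}1.22,\qquad g_A^{(c)}\simeq0.2\text{–}0.5 .\tag{1}$$

Franz, Pobylitsa, Polyakov and Goeke [4] then showed that this operator is absent at order $1/m_c^2$. The correct term of that order gives $f^{(c)}_{\eta'}\approx-2$ MeV [4] and $g_A^{(c)}\approx-5\cdot10^{-4}$ [5]. The triangle graph with two on-shell gluons gives $f^{(c)}_{\eta'}\approx-(2\text{–}3)$ MeV [6].

These results truncate an expansion, either in $1/m_c$ or in the gluon field, and do not bound the remainder. They therefore leave open a point raised in [3]: instanton fields may be too strong for such expansions. With $\rho=1/3$ fm and $m_c=1.25$ GeV, the spin term in the squared Dirac operator reaches $12/\rho^2\approx2.7\,m_c^2$. We avoid both expansions. Paragraphs 2–6 treat the quark loop in a given classical field and involve no approximation. Paragraphs 7 and 8 apply the results to the instanton liquid.

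**2.** We work in Euclidean space, with $\Omega_{\mu\nu}=[D_\mu,D_\nu]=-igG^a_{\mu\nu}t^a$. The field is smooth, and $\Omega$ and its covariant derivatives are bounded. We write $|X|^2=\mathrm{tr}\,X^\dagger X$, summed over all indices. The action density and the topological density are

$$a=\frac{|\Omega|^2}{16\pi^2}=\frac{g^2G^a_{\mu\nu}G^a_{\mu\nu}}{32\pi^2},\qquad q=\frac{g^2G^a_{\mu\nu}\tilde G^a_{\mu\nu}}{32\pi^2}.$$

We call the field self-dual if $q=\epsilon a$ with $\epsilon=+1$ or $\epsilon=-1$. Such a field obeys $D_\mu\Omega_{\mu\nu}=0$.

Let $K_t$ be the kernel of $e^{tD^2}$, and let $K^0_t(y)=(4\pi t)^{-2}e^{-y^2/4t}$. For a quark of mass $m>0$ define

$$u_t(x)=\mathrm{tr}\,[K^0_t(0)-K_t(x,x)],\qquad \phi(x)=\int_0^\infty dt\,e^{-m^2t}u_t(x).\tag{2}$$

Kato's inequality [7] states that the operator norm of $K_t(z,x)$ is at most $K_t^0(z-x)$. Hence $u_t\ge0$ and $\phi\ge0$. We shall prove three statements.

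**a)** In any self-dual field the induced axial current is

$$J_\mu=-2\epsilon\,\partial_\mu\phi .\tag{3}$$

**b)** Let $0\le M<2m$, and let $w\ge0$ be a tempered function with $\partial^2w\le M^2w$ in the sense of distributions. In any self-dual field

$$0\le\int w\,\phi\le\frac{B}{M^2}\int w\,a,\qquad B=\frac{1-2\theta\cot2\theta}{4},\qquad\sin\theta=\frac M{2m}.\tag{4}$$

At $M=0$ the coefficient $B/M^2$ means its limit $1/(12m^2)$.

**c)** For one instanton of size $\rho$,

$$1-\frac{6}{7(m\rho)^2}-\frac{8}{7(m\rho)^4}\ \le\ 12m^2\!\int\!\phi\ \le\ 1 .\tag{5}$$

Statement a) is a short consequence of the known relation between spinor and scalar propagators in self-dual fields [8]. The massless one-instanton current is given in [9]. To our knowledge the inequalities b) and c) are new.

**3.** We first derive a). Write $\mathsf D=\gamma_\mu D_\mu$ with Hermitian $\gamma_\mu$. The propagator is $S=(\mathsf D+m)^{-1}=(m-\mathsf D)\int_0^\infty dt\,e^{-m^2t}e^{t\mathsf D^2}$. Regulating gauge invariantly by a lower cutoff on $t$, which is then removed, we have

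$$J_\mu=-\mathrm{tr}\,\gamma_\mu\gamma_5S(x,x)=\int_0^\infty dt\,e^{-m^2t}j_\mu,\qquad j_\mu=\mathrm{tr}\,[\gamma_\mu\gamma_5\mathsf De^{t\mathsf D^2}](x,x).$$

For any smooth kernel $O$ one has $\partial_\mu\mathrm{tr}\,O(x,x)=\mathrm{tr}\,[D_\mu,O](x,x)$. This gives $\partial_\mu j_\mu=-2\partial_t\,\mathrm{tr}\,\gamma_5e^{t\mathsf D^2}(x,x)$. We fix the sign of $\gamma_5$ so that the last trace tends to $q$ as $t\to0$. Then

$$\partial_\mu J_\mu=2q-2m\,\mathrm{tr}\,\gamma_5S(x,x),\tag{6}$$

which is the anomaly equation.

Let $\epsilon=+1$ and $P_\pm=(1\pm\gamma_5)/2$. The spin term in $\mathsf D^2=D^2+\frac12\gamma_\mu\gamma_\nu\Omega_{\mu\nu}$ annihilates $P_-$. Since $\mathsf DP_+=P_-\mathsf D$,

$$\mathsf De^{t\mathsf D^2}=\mathsf DK_tP_-+P_-K_t\mathsf D .$$

The Dirac traces are $\mathrm{tr}\,\gamma_\mu\gamma_5\gamma_\nu P_-=2\delta_{\mu\nu}$ and $\mathrm{tr}\,\gamma_\mu\gamma_5P_-\gamma_\nu=-2\delta_{\mu\nu}$. Therefore

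$$j_\mu=2\,\mathrm{tr}\,[D_\mu,K_t](x,x)=-2\partial_\mu u_t .$$

For $\epsilon=-1$ the projectors are exchanged and the sign reverses. Integration over $t$ gives (3).

**4.** The main step is an upper bound on $u_t$, in the direction opposite to Kato's inequality. In this paragraph the field need not be self-dual or satisfy any equation of motion. We adapt the Gaussian-weighted energy identities of Poon [10]. A covariant monotonicity formula with such a weight is also used in [11].

Fix $x$ and $t$. For $0<s\le t/2$ put

$$W_s(y)=\frac{K_s(x+y,x)}{K^0_s(y)},\qquad\text{so that}\qquad\partial_sW=D^2W-\frac{y\cdot DW}{s}.$$

Here $D$ and $\Omega$ are taken at $x+y$. By the Feynman–Kac formula, $W$ is the average parallel transporter along the paths $x+\sigma y+\sqrt s\,\beta(\sigma)$, where $\beta$ is a Brownian bridge on $0\le\sigma\le1$. Its operator norm is at most 1, and it tends to the straight Wilson line as $s\to0$. In the radial gauge about $x$ the potential and its derivatives grow at most polynomially. Differentiating the transporter in $y$ shows that the same holds for the derivatives of $W$, uniformly in $s\le t$. This justifies the integrations by parts below.

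Introduce a Gaussian weight whose width depends on $s$:

$$\tau(s)=\frac{s(t-s)}t,\qquad\langle X,Y\rangle=\mathrm{Re}\!\int d^4y\,K^0_\tau(y)\,\mathrm{tr}\,X^\dagger Y,\qquad\|X\|^2=\langle X,X\rangle .$$

The function $\tau$ increases from $0$ to $t/4$. Define

$$L=D^2-\frac{y\cdot D}{2\tau},\qquad \nu=\frac{\dot\tau}{2\tau}=\frac1s-\frac1{2\tau},\qquad\mathcal D=\partial_s+\nu\,y\cdot D .$$

Then

$$\mathcal DW=LW,\qquad\langle X,LY\rangle=-\langle D_\mu X,D_\mu Y\rangle,\qquad\frac{d}{ds}\|X\|^2=2\langle X,\mathcal DX\rangle .\tag{7}$$

The last relation follows by rescaling $y$ by $\sqrt\tau$. Taking $X=W$ gives, for $N$ colours,

$$N-\|W_s\|^2=2\int_0^sds'\,\|DW\|^2 .\tag{8}$$

At $s=t/2$ we have $K^0_{t/4}/(K^0_{t/2})^2=16\pi^2t^2$. The semigroup law then gives $\|W_{t/2}\|^2=16\pi^2t^2\,\mathrm{tr}\,K_t(x,x)$. We obtain the exact representation

$$16\pi^2t^2\,u_t(x)=2\int_0^{t/2}ds\,\|DW\|^2 .\tag{9}$$

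To estimate the integrand, put $\Xi_\mu=y_\lambda\Omega_{\lambda\mu}$. Since $[y\cdot D,D_\mu]=\Xi_\mu-D_\mu$,

$$\mathcal DD_\mu W=D_\mu LW+\nu\,\Xi_\mu W-\nu\,D_\mu W .$$

Together with (7) and $\dot\tau=2\nu\tau$, this gives

$$\frac d{ds}\Big(\tau\|DW\|^2\Big)=-2\tau\|LW\|^2+\dot\tau\,\langle D_\mu W,\Xi_\mu W\rangle .\tag{10}$$

The first term on the right is non-positive. The second is at most $\dot\tau\|DW\|\,\|\Xi\|_\tau$, where $\|\Xi\|_v^2=\int K^0_v|\Xi|^2$. Hence $Z=\sqrt\tau\,\|DW\|$ obeys $dZ/d\tau\le\|\Xi\|_\tau/(2\sqrt\tau)$, and it vanishes at $\tau=0$. Integrating and applying the Schwarz inequality,

$$\|DW\|^2\le\frac1{4\tau}\Big(\int_0^\tau\frac{dv}{\sqrt v}\,\|\Xi\|_v\Big)^2\le\frac14\int_0^\tau\frac{dv}v\,\|\Xi\|_v^2 .\tag{11}$$

The right side is only quadratic in the field strength, although all orders in the field have been kept. For example, $\int d^4x\,\|\Xi\|^2_v=2v\int|\Omega|^2$ and $\int_0^{t/2}\tau\,ds=t^2/12$. So any gauge field of finite action satisfies

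$$0\le\int u_t\le\frac1{12}\int a\qquad\text{for all }t>0 .\tag{12}$$

The constant is attained as $t\to0$.

**5.** We now derive b). A self-dual field is a combination of the 't Hooft symbols of one duality. These satisfy $y_\lambda y_\kappa\eta^a_{\lambda\mu}\eta^b_{\kappa\mu}=\delta^{ab}y^2$, so $|\Xi|^2=y^2|\Omega|^2/4=4\pi^2y^2a$. Introduce the probability density

$$p_v(y)=\frac{y^2}{8v}K^0_v(y)=\Big(1+\frac v2\partial^2\Big)K_v^0(y).$$

Then (11) becomes

$$\|DW\|^2\le8\pi^2\int_0^\tau dv\,(p_v*a)(x).\tag{13}$$

Put $s=\sigma t$ and $\xi=\sigma(1-\sigma)$. Eq. (9) gives the pointwise bound

$$0\le u_t(x)\le\frac1{2t}\int_0^1d\sigma\int_0^{t\xi}dv\,(p_v*a)(x).\tag{14}$$

For $w$ as in b) we have $\partial_v(K^0_v*w)=\partial^2(K_v^0*w)\le M^2K^0_v*w$. It follows that $K^0_v*w\le e^{vM^2}w$ and

$$p_v*w\le\Big(1+\frac{vM^2}2\Big)e^{vM^2}w .$$

Multiply (14) by $w(x)e^{-m^2t}$ and integrate over $x$ and $t$. All integrands are non-negative, so the order of integration is free. The $v$ integral is

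$$\int_0^{t\xi}dv\,\Big(1+\frac{vM^2}2\Big)e^{vM^2}=\frac{t\xi}2e^{t\xi M^2}+\frac{e^{t\xi M^2}-1}{2M^2}.$$

The $t$ integral converges for $r=M^2/m^2<4$. It yields the inequality (4) with

$$B=\frac14\int_0^1d\sigma\Big[\frac{r\xi}{1-r\xi}-\ln(1-r\xi)\Big]=\frac r{12}+\frac{r^2}{80}+\frac{r^3}{420}+\dots\tag{15}$$

For $r=4\sin^2\theta$ we have

$$\int_0^1\frac{d\sigma}{1-r\xi}=\frac{\theta}{\sin\theta\cos\theta},\qquad-\int_0^1d\sigma\,\ln(1-r\xi)=2-2\theta\cot\theta .$$

These give the closed form of $B$ and complete the proof of b).

To see how little has been lost, we compare with Gilkey's expansion [12]. For $D_\mu\Omega_{\mu\nu}=0$ it reads

$$16\pi^2u_t=\frac{|\Omega|^2}{12}-\frac t{360}\,\mathrm{tr}\big[8D_\lambda\Omega_{\mu\nu}D_\lambda\Omega_{\mu\nu}+12\,\Omega_{\mu\nu}D^2\Omega_{\mu\nu}-12\,\Omega_{\mu\nu}\Omega_{\nu\lambda}\Omega_{\lambda\mu}\big]+O(t^2).$$

Put $b=\mathrm{tr}\,\Omega_{\mu\nu}\Omega_{\nu\lambda}\Omega_{\lambda\mu}/8\pi^2$. The Bianchi identity gives $D^2\Omega_{\mu\nu}=2[\Omega_{\lambda\mu},\Omega_{\lambda\nu}]$, and hence $\partial^2a=|D\Omega|^2/8\pi^2-4b$. Therefore

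$$u_t=\frac a{12}+t\Big(\frac{\partial^2a}{90}-\frac b{180}\Big)+O(t^2)=\frac a{12}+t\Big(\frac{\partial^2a}{80}-\frac{|D\Omega|^2}{5760\pi^2}\Big)+O(t^2).\tag{16}$$

The right side of (14) is $a/12+t\,\partial^2a/80+O(t^2)$. The bound is thus exact at leading order everywhere. It is also exact at the next order wherever $D\Omega=0$, as at the centre of an instanton.

**6.** The upper bound in c) is the case $w=1$ of b). For the lower bound set $\rho=1$ and keep only the $SU(2)$ block, since the remaining colours do not contribute to $u_t$. At the point $z$,

$$\Omega_{\mu\nu}=2ih\,\eta^a_{\mu\nu}\sigma^a,\qquad h=\frac1{(1+z^2)^2},\qquad a=\frac{6h^2}{\pi^2},$$

where $\sigma^a$ are Pauli matrices. We need

$$\int a=1,\qquad\int ah=\frac3{10},\qquad\int a^2=\frac6{7\pi^2},\qquad\Omega^\dagger_{\mu\nu}\Omega_{\mu\nu}=8\pi^2a\cdot\mathbf 1 .$$

The matrices $i\eta^a$ obey the Pauli algebra up to a sign. So $\Omega_{\mu\nu}$, regarded as a Hermitian matrix in its vector and colour indices, has norm $6h$.

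Let $X_\mu=D_\mu W$. Integration by parts, with $D_\mu\Omega_{\mu\nu}=0$, gives

$$\tfrac12\|\Omega W\|^2+\langle X_\nu,\Omega_{\mu\nu}X_\mu\rangle-\frac1{2\tau}\langle X_\nu,\Xi_\nu W\rangle=0 .$$

Multiply this by $2\tau\lambda$, where $\lambda=1/(1+12\tau)$, and add it to $\|X\|^2$. Using $|\Xi W|\le|\Xi|$ and minimizing over $|X|$ at each point,

$$\begin{aligned}\|X\|^2&\ge\int K^0_\tau\Big[(1-12\tau\lambda h)|X|^2-\lambda|X||\Xi|+\tau\lambda|\Omega W|^2\Big]\\&\ge\int K^0_\tau\Big[\tau\lambda|\Omega W|^2-\frac{\lambda^2|\Xi|^2}{4(1-12\tau\lambda h)}\Big].\end{aligned}$$

Convexity in $h\in[0,1]$ gives

$$\frac{\lambda}{1-12\tau\lambda h}=\frac1{1+12\tau(1-h)}\le h+(1-h)\lambda .$$

Now insert $|\Omega W|^2=16\pi^2a-8\pi^2a\,(2-|W|^2)$ and $|\Xi|^2=4\pi^2y^2a$. Integrate over $x$ at fixed $z=x+y$, using $\int y^2K_\tau^0=8\tau$:

$$E(s)\equiv\int d^4x\,\frac{\|DW\|^2}{16\pi^2}\ \ge\ \frac\tau2\,\frac{\lambda(17-7\lambda)}{10}-\frac{\tau\lambda}2\int a\,\delta_s .\tag{17}$$

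Here $\delta_s(z)=\int d^4x\,K^0_\tau(z-x)(2-|W|^2)\ge0$.

Because $K_s(z,x)^\dagger=K_s(x,z)$, the quantity $\delta_s(z)$ is the left side of (8) with base point $z$. We bound it by (13) and use Young's inequality $\int a\,(p_v*a)\le\int a^2$. This gives

$$\int a\,\delta_s\le\frac{96}7\int_0^s\tau\,ds' .$$

For the first term of (17), note that $\lambda(10-7\lambda)\le25/7$. Hence

$$1-\frac{\lambda(17-7\lambda)}{10}=\frac{12\tau\lambda(10-7\lambda)}{10}\le\frac{30}7\tau .$$

Since $\lambda\le1$, we arrive at

$$E\ge\frac\tau2-\frac{15}7\tau^2-\frac{48}7\,\tau\int_0^s\tau\,ds' .$$

With $\int_0^{t/2}\tau\,ds=t^2/12$ and $\int_0^{t/2}\tau^2ds=t^3/60$, eq. (9) gives

$$\int u_t=\frac2{t^2}\int_0^{t/2}E\,ds\ \ge\ \frac1{12}-\frac t{14}-\frac{t^2}{21}.$$

Integration against $e^{-m^2t}$ proves (5).

There is an independent check. One has $\int\phi=-\partial\Gamma/\partial m^2$, where $\Gamma$ is the scalar effective action in the instanton field. This action is known numerically for all masses, and its large-mass series [13] implies

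$$12m^2\!\int\!\phi\sim1-\frac4{25(m\rho)^2}-\frac{136}{245(m\rho)^4}+\frac{928}{315(m\rho)^6}-\dots$$

The series is consistent with (5). Its first correction agrees with (16), because $\int b=12/(5\rho^2)$. For charm the three corrections shown are $-0.036$, $-0.028$ and $+0.033$, so they do not decrease. The bound (5) does not depend on their behaviour, and gives $0.75\le12m_c^2\int\phi\le1$.

**7.** We turn to the η′, and set $m=m_c$ and $M=m_{\eta'}$. Two properties of the instanton liquid enter. They are model assumptions and are not proved here.

**(i)** The topological density and the charm loop are sums over individual pseudoparticles, each taken in its classical field. This is the leading order in the packing fraction and in $\alpha_s$. By (3),

$$q(x)=\sum_i\epsilon_i\,a_{\rho_i}(x-z_i),\qquad J_\mu=-2\partial_\mu\phi_5,\qquad\phi_5(x)=\sum_i\epsilon_i\,\phi_{\rho_i}(x-z_i).\tag{18}$$

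**(ii)** A pseudoscalar source $O$ induces a cloud of topological charge, as described in [3]. Let $w_\rho(z)$ be the density, in this cloud, of instantons minus anti-instantons of size $\rho$. We assume that it has one sign, taken positive, and that $\partial^2w_\rho\le M^2w_\rho$. The Yukawa cloud produced by η′ exchange, multiplied by any positive size distribution, has these properties.

As in [1,3], we extract the ratio of residues from a ratio of correlation functions. The cloud contribution to this ratio is

$$R(x)=\frac{\langle\phi_5(x)\,O\rangle}{\langle q(x)\,O\rangle}=\frac{\int d\rho\,(w_\rho*\phi_\rho)(x)}{\int d\rho\,(w_\rho*a_\rho)(x)} .$$

By b), $0\le R(x)\le B/M^2$ at every separation $x$. The bound therefore does not depend on the distance at which the η′ signal is read off.

On the η′ pole $\partial^2=M^2$. In the normalization (6) and in the chiral limit, the matrix element of $2q$ is $M^2f_{\eta'}/\sqrt3$, as in [3]. Eq. (18) then gives $f^{(c)}_{\eta'}=-M^2Rf_{\eta'}/\sqrt3$. Our main result follows:

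$$\boxed{\ -\frac{1-2\theta\cot2\theta}{4\sqrt3}\ \le\ \frac{f^{(c)}_{\eta'}}{f_{\eta'}}\ \le\ 0,\qquad\sin\theta=\frac{m_{\eta'}}{2m_c}\ }\tag{19}$$

No parameter of the liquid appears in it. It holds for any distribution of sizes, including instantons with $m_c\rho\ll1$, for which the heavy quark expansion fails completely. Under the same assumption on the cloud, the pseudoparticles may also be replaced by arbitrary self-dual clusters.

We take $m_c=1.25$ GeV and $f_{\eta'}=85$ MeV from [3], and $m_{\eta'}=0.958$ GeV. Then $B=0.0538$, and

$$-0.0311\le f^{(c)}_{\eta'}/f_{\eta'}\le0,\qquad|f^{(c)}_{\eta'}|<2.7\ \text{MeV}.\tag{20}$$

The lowest value in (1) is 27 times larger than this limit. The leading term of [4] corresponds to replacing $B$ by $r/12=0.0489$. All further terms together can thus increase its magnitude by at most 10%, and they cannot reverse its sign.

If the variation of the cloud across an instanton is neglected, as in the analytic estimate of [3], then $w$ is constant and c) applies. For $\rho=1/3$ fm the result is bounded on both sides:

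$$-0.0283\le f^{(c)}_{\eta'}/f_{\eta'}\le-0.0212 .\tag{21}$$

Eq. (16) also shows where the three-gluon matrix element of [1,3] belongs. Let $\Lambda^2$ be the ratio of the η′ matrix elements of $g^3f^{abc}G^a\tilde G^bG^c$ and $g^2G\tilde G$. We use the convention of [3], in which one instanton gives $12/(5\rho^2)$. Under (i), $\Lambda^2$ is obtained from $R$ by replacing $\phi$ with $b$. Hence

$$\frac{f^{(c)}_{\eta'}}{f_{\eta'}}=-\frac{m_{\eta'}^2}{12\sqrt3\,m_c^2}\Big[1+\frac{2m_{\eta'}^2-\Lambda^2}{15m_c^2}+O(m_c^{-4})\Big].\tag{22}$$

The term $2m_{\eta'}^2$ agrees with the triangle graph [6]. The coefficient of $\Lambda^2$ is smaller in magnitude than the one used in [1] by the factor $m_{\eta'}^2/(180m_c^2)\approx1/300$. The value $\Lambda^2=2.3\text{–}3.3$ GeV$^2$ reported in [3] gives about $-0.027$ in (22). This number is a truncated estimate, and it lies inside both (20) and (21).

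**8.** For the nucleon only assumption (i) is needed. By (18) the charm current is a gradient, so its matrix element is proportional to the momentum transfer $k_\mu$. It contributes only to the induced pseudoscalar form factor, and

$$G_A^{(c)}(k^2)=0,\qquad g_A^{(c)}=0\qquad\text{for every }m_c\rho .\tag{23}$$

At order $1/m_c^2$, the vanishing of the gradient term in the forward direction was noted in [5]. Eq. (23) extends it to the whole charm loop. It also explains the failure of the Goldberger–Treiman estimate in [1]. The η′ pole enters the divergence of the current as $k^2/(k^2-m_{\eta'}^2)$, which vanishes at $k^2=0$ whatever the residue.

Statements a)–c) are exact, but (19)–(23) are results of the semiclassical dilute liquid and are not theorems of full QCD. They omit instanton–anti-instanton overlap and radiative corrections. The latter include the quark–gluon operator estimated in [5] and the scale-dependent $O(\alpha_s^2)$ mixing with the light singlet current [14]. These effects need not be negligible next to a number as small as (20). What is excluded is an enhancement of the charm content by the strength of the instanton field, at any order in $1/m_c$ or beyond the expansion.
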